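\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Second Best Sobolev Constant of Spherical Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the second best Sobolev constant of a spherical space form $\Sn/\Gamma$ equals $\mathrm{Vol}^{-2/n}$ whenever $|\Gamma|\leq c_0\sqrt{n\log n}$, and that it is strictly larger on every lens space with $|\Gamma|\geq C_0\sqrt{n\log n}$. Here $c_0$ and $C_0$ are absolute constants.
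\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the second best constant in the sharp Sobolev inequality on all spherical space forms whose fundamental group is not too large compared with the dimension. We also show that the permitted size of the group has the optimal order.

We begin with the problem. Let $(M,g)$ be a closed manifold of dimension $n\geq3$ and volume $V$, and let $q=\frac{2n}{n-2}$. Hebey and Vaugon \cite{HV2} proved that there is a constant $B$ such that
\begin{equation}\label{eq.AB}
\|u\|^2_{L^q(M)}\leq \frac{4}{n(n-2)|\Sn|^{2/n}}\|\nabla u\|^2_{L^2(M)}+B\|u\|^2_{L^2(M)},\quad \forall u\in H^1(M).
\end{equation}
The coefficient of the gradient term cannot be lowered. The least admissible $B$ is the \emph{second best constant} $B_0(M)$, and the function $u=1$ shows that $B_0(M)\geq V^{-2/n}$. To find $B_0$ on specific manifolds, and to decide when the constant functions are extremal, are basic problems of the $AB$ program; see \cite{He} and \cite{DH}.

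Let $M=\Sn/\Gamma$, where $\Gamma\subset O(n+1)$ has order $k$ and acts freely on the unit sphere. Write $d\sigma$ for the normalized measure on $\Sn$. Since $V=|\Sn|/k$, the identity $B_0(M)=V^{-2/n}$ is equivalent to
\begin{equation}\label{eq.main}
\left(\int_{\Sn}|u|^q d\sigma\right)^{\frac2q}\leq \frac{4k^{-2/n}}{n(n-2)}\int_{\Sn}|\nabla u|^2d\sigma+\int_{\Sn}u^2d\sigma
\quad\text{for all $\Gamma$-invariant } u\in H^1(\Sn).
\end{equation}

For $k=1$ this is Aubin's inequality \cite{Au1}. For $k=2$ it was conjectured by Dolbeault \cite{Do}, and was recently proved by Wei, Yan and Ye \cite{WYY1} using Viana's solution \cite{Vi} of the isoperimetric problem in $\mathbb{RP}^n$. In \cite{WYY2} they obtained the factor $2^{-2/n}$ for all $u$ such that $|u|^qd\sigma$ has barycenter zero, the sharp form of another inequality of Aubin \cite{Au2}. This applies to every nontrivial $\Gamma$, but gives the sharp factor only when $k=2$. For cyclic groups, Hebey and Vaugon \cite{HV1} gave explicit upper bounds for $B_0$. To our knowledge, the value of $B_0(\Sn/\Gamma)$ was not known for any group of order $k\geq3$.

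A heuristic count suggests what to expect. In large dimension $k^{2/n}-1\approx\frac2n\log k$, and splitting a bubble into $N$ well separated pieces raises the Sobolev quotient by about $\frac2n\log N$. Take a bubble with $\|u\|_2^2\approx 1/\log k$, so that the lower order term matters little, and spread it along a great circle. The circle has room for only about $\sqrt{n\log k}$ separated copies. So \eqref{eq.main} should fail for a cyclic group once $k^2\gg n\log k$. We prove that this count gives the true threshold.

Our first result (Theorem \ref{thm.1} in Section 3) is that \eqref{eq.main} fails for every cyclic group with $k\geq C_0\sqrt{n\log n}$. Our main result (Theorem \ref{thm.2} in Section 5) is that for every $\Gamma$, cyclic or not,
$$
2\leq k\leq c_0\sqrt{n\log n}\quad\Longrightarrow\quad B_0(\Sn/\Gamma)=V^{-2/n},
$$
and that the constants are the only extremals. In particular, $B_0$ is determined on all but finitely many of the space forms with a given fundamental group. We do not compute $c_0$, so the theorem gives no information in any specified low dimension. We also do not determine $B_0$ above the threshold.

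The proof uses neither isoperimetric regions nor the Euler--Lagrange equation. If $|u|^qd\sigma$ gives very little mass to each cap $\{x\cdot v>\rho\}$, we multiply $u$ by a conformal factor, apply the Sobolev inequality and average over rotations. The error is controlled by a transport inequality. On the heavy caps we use a partition of unity whose supports are disjoint from their translates. Its cost is $O(k^2)$ for every group, because the cuts are made in the directions $(1-\gamma)^{-1}v$.

Several of these ideas have earlier sources. Partitions of unity subordinate to fundamental domains go back to \cite{HV1}. Averaging over conformal variations is the mechanism of Frank and Lieb \cite{FL}, and Wei and Yan \cite{WY} average the dual Sobolev inequality over directions. The passage from a deficit to an entropy is modelled on the logarithmic Sobolev estimates of Eldan, Lehec and Shenfeld \cite{ELS}.

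The paper is arranged as follows. Section 2 collects the facts we need about conformal factors, optimal transport and free actions. Section 3 treats groups with an element of large order. Section 4 contains the estimates for functions without heavy caps, and a lemma which splits off the heavy caps. The main theorem is proved in Section 5.

\section{Preliminaries}

\subsection{The Sobolev inequality}
All norms and integrals on $\Sn$ refer to $d\sigma$ unless another measure is indicated. Put
$$
\eps=\frac2n,\quad \theta=1-\eps=\frac2q,\quad c_n=\frac4{n(n-2)},\quad \kappa=k^\eps-1,
$$
and
$$
\cE(u)=c_n\int|\nabla u|^2,\quad \cD(u)=\|u\|_q^2-\|u\|_2^2\geq0,\quad \cF(u)=\cE(u)-k^\eps\cD(u).
$$
Then \eqref{eq.main} says that $\cF\geq0$ on invariant functions. The sharp Sobolev inequality \cite{Au1} reads
\begin{equation}\label{eq.sob}
\|u\|_q^2\leq \cE(u)+\|u\|_2^2,\quad\text{that is,}\quad \cD(u)\leq\cE(u).
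\end{equation}

When $\|u\|_q=1$ we always write $d\mu=|u|^qd\sigma$. For bounded $F$, H\"older's inequality gives
\begin{equation}\label{eq.holder}
\int F^2d\mu\leq\mu\{F\neq0\}^{\eps}\,\|Fu\|_q^2.
\end{equation}
If finitely many Lipschitz functions satisfy $\sum F_i^2=1$ near the support of $u$, then
\begin{equation}\label{eq.ims}
\sum\cE(F_iu)=\cE(u)+c_n\int u^2\sum|\nabla F_i|^2.
\end{equation}
We will also use the standard bound $\sigma\{x\cdot v\geq t\}\leq e^{-nt^2/2}$ for $|v|=1$ and $t\geq0$.

\subsection{Conformal factors}
For $0<r<1$ and $e\in\Sn$ let
$$
J_e(x)=\left(\frac{\sqrt{1-r^2}}{1-r\,x\cdot e}\right)^n,\qquad U_e=J_e^{1/q}.
$$
Then $J_e$ is the Jacobian of the conformal map $x\mapsto y$ given by
$$
y\cdot e=\frac{x\cdot e-r}{1-r\,x\cdot e},\qquad y^\perp=\frac{\sqrt{1-r^2}\,x^\perp}{1-r\,x\cdot e},
$$
and
\begin{equation}\label{eq.bubble}
U_e-c_n\Delta U_e=U_e^{q-1},\qquad \cE(U_e)+\|U_e\|_2^2=\int J_e=1.
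\end{equation}
Changing variables from $x$ to $y$, we find
\begin{equation}\label{eq.change}
\psi(r):=\|U_e\|_2^2=(1-r^2)\int\frac{d\sigma(y)}{(1+r\,y\cdot e)^2},\qquad
\int\frac{1-r\,x\cdot e'}{1-r\,x\cdot e}\,J_e=\frac{1-r^2e\cdot e'}{1-r^2}.
\end{equation}
The integral in the formula for $\psi$ is convex and even in $r$. It is at most $1+Cr^2/n$ for $r\leq\frac12$, and for $n\geq5$ it equals $\frac{n-1}{n-4}$ at $r=1$. Hence
\begin{equation}\label{eq.psi}
\psi(r)\leq1-\frac{r^2}2\quad (r\leq\tfrac12,\ n\text{ large}),\qquad \psi(r)\leq4(1-r^2)\quad(n\geq5).
\end{equation}

\subsection{A transport inequality}
Let $W_2$ be the quadratic Wasserstein distance on $\Sn$. By Otto and Villani \cite{OV}, every probability density $f$ satisfies
\begin{equation}\label{eq.T2}
W_2(f\sigma,\sigma)^2\leq\frac2{n-1}\int f\log f.
\end{equation}
We need a version with $\cD$ on the right. Inequalities of this kind appear in \cite{LV}; we give a direct proof.

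\begin{lemma}\label{lem.transport}
If $\|u\|_q=1$, then $W_2(\mu,\sigma)^2\leq C\cD(u)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $f=|u|^q$, $R=e^{n/2}$, and
$$
A(z)=\theta z+\eps-z^\theta,\qquad h(z)=z\log z-z+1.
$$
Then $\cD(u)=\int A(f)$. Both functions vanish to second order at $z=1$, and $A''\geq\frac{\theta\eps}{e}h''$ on $(0,R]$. So $h\leq CnA$ on $[0,R]$. Since $A'(R)=\theta(1-e^{-1})$ and $\theta\geq\frac13$, we also have
$$
p:=\int(f-R)_+\leq C\cD(u).
$$

Consider the probability density $f_1=\min(f,R)+p$. Clearly $W_2(\mu,f_1\sigma)^2\leq\pi^2p$. Since $h'\leq n$ on $(0,R+1]$,
$$
\int f_1\log f_1=\int h(f_1)\leq\int h(\min(f,R))+np\leq Cn\cD(u).
$$
Now apply \eqref{eq.T2} and the triangle inequality.
\end{proof}

\subsection{Free actions}
For a finite group $\Gamma$ let $\Theta(\Gamma)=\sum|Z|^2$, where $Z$ runs over the cyclic subgroups. We write $o(\gamma)$ for the order of $\gamma$ and $\varphi$ for Euler's function. The next lemma is a special case of a result of Garonzi and Patassini \cite{GP}.

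\begin{lemma}\label{lem.group}
If $|\Gamma|=k$, then $\Theta(\Gamma)\leq\sum_{d|k}d^2<2k^2$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $p$ be the largest prime factor of $k$. We have $\Theta(\Gamma)=\sum_\gamma o(\gamma)^2/\varphi(o(\gamma))$, and $d/\varphi(d)\leq p$ for $d|k$. So $\Theta(\Gamma)\leq k^2$ if all orders are at most $k/p$.

Otherwise there is a cyclic subgroup of index less than $p$. It contains a Sylow $p$-subgroup $P$. Thus $P$ is cyclic and has fewer than $p$ conjugates, so it is normal. Fix a cyclic subgroup of $\Gamma/P$, of order $d$, and write its preimage as $P\rtimes Z$. Consider the cyclic subgroups of $\Gamma$ with this image.

If $Z$ centralizes $P$, the preimage is cyclic and these subgroups contribute $\Theta(P)d^2$. If not, no conjugate of $Z$ centralizes a nontrivial subgroup of $P$, because an automorphism of $P$ with a nontrivial fixed point has $p$-power order. The subgroups in question are then the conjugates of $Z$ under $P$, and contribute at most $|P|d^2$. Hence $\Theta(\Gamma)\leq\Theta(P)\Theta(\Gamma/P)$, which completes the induction.
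\end{proof}

For $\gamma\in O(n+1)$ let $|1-\gamma|$ be the absolute value of the normal operator $1-\gamma$.

\begin{lemma}\label{lem.spectral}
Let $\Gamma$ act freely on $\Sn$, with $k\geq2$. Then $1-\gamma$ is invertible for $\gamma\neq1$, and for $\eta>0$ we have the operator inequalities
$$
\sum_{\gamma\neq1}|1-\gamma|^{-2}\leq k^2,\qquad \sum_{\gamma\neq1}\mathbf 1_{[0,\eta)}(|1-\gamma|)\leq2\eta k\log k.
$$
\end{lemma}

\begin{proof}
Let $Z$ be a cyclic subgroup of order $d>1$. Since the action is free, all eigenvalues of a generator are primitive $d$-th roots of unity. Hence, for any function $f$, the sum of $f(|1-\gamma|)$ over the generators of $Z$ is the scalar $\sum_\zeta f(|1-\zeta|)$, where $\zeta$ runs over the primitive $d$-th roots.

The sum of $|1-\zeta|^{-2}$ over all $d$-th roots $\zeta\neq1$ is $(d^2-1)/12$. So Lemma \ref{lem.group} gives the first inequality. At most $\eta d/2$ of these roots satisfy $|1-\zeta|<\eta$. The second inequality therefore follows from
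$$
\sum_Z|Z|=\sum_\gamma\frac{o(\gamma)}{\varphi(o(\gamma))}\leq k(1+\log_2k)\leq3k\log k.\qedhere
$$
\end{proof}

\section{Groups of Large Order}

\begin{theorem}\label{thm.1}
Let $\Gamma\subset O(n+1)$ have order $k\geq2$ and act freely on $\Sn$. If $n\geq5$ and $\Gamma$ has an element of order
$$
m\geq20n\sqrt{k^{2/n}-1},
$$
then $B_0(\Sn/\Gamma)>V^{-2/n}$. Moreover, there is an absolute constant $C_0$ such that the same conclusion holds for every cyclic $\Gamma$ with $n\geq3$ and $k\geq C_0\sqrt{n\log n}$.
\end{theorem}

\begin{proof}
Since $\kappa\geq\eps\log2$, we have $m\geq3$, and we may define $r\in(0,1)$ and $t_0\in(0,1)$ by
$$
1-r^2=\frac{\eps}{4\kappa},\qquad t_0^2=\frac{1-r^2}{n}=\frac1{2n^2\kappa}.
$$
The element of order $m$ rotates some $2$-plane. Let $e_t$, $|t|\leq\pi$, be the unit circle of this plane, write $U_t=U_{e_t}$, and define positive functions $u_0$, $u$ by
\begin{equation}\label{eq.u0}
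u_0^2=\frac1{2\pi}\int_{-\pi}^\pi U_t^2\,dt,\qquad u^2=\frac1k\sum_{\gamma\in\Gamma}u_0^2\circ\gamma\geq\frac mk u_0^2.
\end{equation}

The function $u$ is invariant, and $u^2$ is an average of the functions $U_e^2$. By Cauchy--Schwarz, $|\nabla u|^2$ is at most the corresponding average of $|\nabla U_e|^2$. So \eqref{eq.bubble} and \eqref{eq.psi} give
$$
\cE(u)+\|u\|_2^2\leq1,\qquad \kappa\|u\|_2^2=\kappa\psi(r)\leq\eps.
$$
By invariance and \eqref{eq.u0},
$$
\int u^q=\int u_0^2u^{q-2}\geq\left(\frac mk\right)^{\frac{q-2}2}\int u_0^q.
$$
Lemma \ref{lem.circle} below now yields
$$
k^\eps\|u\|_q^2\geq m^\eps\|u_0\|_q^2\geq\left(\frac{mt_0}{\pi\sqrt e}\right)^\eps\geq e^\eps,
$$
because $mt_0\geq20/\sqrt2>\pi e^{3/2}$. Therefore $\cF(u)\leq1+\eps-e^\eps<0$.

Now let $\Gamma$ be cyclic, so that $m=k$. Suppose $n\geq5$. Since $\kappa\leq\eps k^\eps\log k$, it is enough to have $k^{2-\eps}/\log k\geq800n$. The left side is increasing for $k\geq2$. At $k=C_0\sqrt{n\log n}$ it is at least $C_0^{8/5}n/(2+2\log C_0)$, which suffices for large $C_0$.

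For $n=4$ we have $k\leq2$, and there is nothing to prove. For $n=3$ we may assume that $\Gamma$ preserves the $x_1x_2$-plane. The fixed nonconstant function $x_1^2+x_2^2$ is then invariant, and violates \eqref{eq.main} for all large $k$.
\end{proof}

\begin{lemma}\label{lem.circle}
The function $u_0$ in \eqref{eq.u0} satisfies $\|u_0\|_q^2\geq\big(t_0/(\pi\sqrt e)\big)^\eps$.
\end{lemma}

\begin{proof}
Write $J=J_{e_0}$. For $|t|\leq t_0$, Jensen's inequality and \eqref{eq.change} give
$$
\int J\log\frac{U_t^2}{U_0^2}\geq-(n-2)\log\frac{1-r^2\cos t}{1-r^2}\geq-\frac{nt^2}{2(1-r^2)}\geq-\frac12.
$$
Restrict the integral in \eqref{eq.u0} to $|t|\leq t_0$ and use the concavity of the logarithm. We get
$$
\int J\log\frac{u_0^2}{U_0^2}\geq\log\frac{t_0}\pi-\frac12.
$$
Since $u_0$ is invariant under rotations of the plane,
$$
\int u_0^q=\int U_0^2u_0^{q-2}=\int J\left(\frac{u_0^2}{U_0^2}\right)^{\frac{q-2}2}\geq\left(\frac{t_0}{\pi\sqrt e}\right)^{\frac{q-2}2},
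$$
again by Jensen's inequality. Raise this to the power $2/q$.
\end{proof}

\begin{remark}
This failure cannot be seen from the second variation at the constants. An invariant function $f$ of mean zero has no component of degree one, so $\int|\nabla f|^2\geq2(n+1)\int f^2$. It follows that the second variation of $\cF$ at $u=1$ is positive on such $f\neq0$ for all $k\leq2^{n/2}$.
\end{remark}

\section{Estimates for Diffuse Functions}

In this section and the next, $\Gamma$ acts freely on $\Sn$ and
\begin{equation}\label{eq.range}
2\leq k\leq c_0\sqrt{n\log n},
\end{equation}
where $c_0\leq1$ is chosen last. Taking $c_0$ small forces $n$ to exceed any prescribed absolute constant, and we use this freely. Put $L=\log k$. Then
$$
\log 2\leq L\leq\log n,\qquad \eps L\leq\kappa\leq2\eps L.
$$
We fix the parameters
$$
\beta=40L,\quad r^2=\frac\beta n,\quad \tau=ak^{-120},\quad \rho_0=\frac1{1000},\quad \rho_1=\frac aL.
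$$
Here $a\in(0,\frac1{80})$ is an absolute constant chosen in Lemma \ref{lem.diffuse}. The letter $C$ denotes constants independent of $n$, $\Gamma$, $u$ and $c_0$. Up to the end of that lemma they are also independent of $a$.

We call a nonzero function $u$ \emph{$\rho$-diffuse} if
$$
\int_{\{x\cdot v>\rho\}}|u|^q\leq\tau\int|u|^q\quad\text{for all }v\in\Sn.
$$

\subsection{Averaging the Sobolev inequality}
Define
$$
\cK(x,y)=\int J_e(x)J_e(y)\,d\sigma(e).
$$

\begin{lemma}\label{lem.kernel}
For $x,y\in\Sn$ we have $\cK(x,y)=\sum_{j\geq0}a_j(x\cdot y)^j$ with $a_j\geq0$, and
$$
\cK(x,y)\leq Ce^{\beta x\cdot y},\qquad a_j\leq C\beta^j,\qquad \sum_j2^ja_j\leq Ck^{120}.
$$
\end{lemma}

\begin{proof}
The formula for $J_e$ defines $\cK(x,y)$ for all $x,y\in\mathbb R^{n+1}$ of length at most $\sqrt2$. Since $-\log(1-z)\leq z+z^2$ for $|z|\leq\frac12$,
$$
J_e(x)J_e(y)\leq\Psi(e):=\exp\left(-\beta+\sqrt{n\beta}\,(x+y)\cdot e+\beta(x\cdot e)^2+\beta(y\cdot e)^2\right).
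$$
The function $\Psi$ is convex on $\mathbb R^{n+1}$, so its mean over the sphere of radius $s$ is convex and nondecreasing in $s\geq 0$. Let $G$ be a centered Gaussian vector in $\mathbb R^{n+1}$ with covariance $I/n$. Then $\bE|G|\geq1$, and hence $\cK(x,y)\leq\bE\Psi(G)$. The quadratic form in the exponent has rank at most two and norm at most $4\beta$. As $\beta^2\leq n$, the Gaussian integral gives
\begin{equation}\label{eq.gauss}
\cK(x,y)\leq\frac{1}{1-8\beta/n}\exp\left(-\beta+\frac{n\beta|x+y|^2}{2(n-8\beta)}\right)\leq C\exp\left(\frac\beta2|x+y|^2-\beta\right).
\end{equation}
For unit vectors this is the first bound.

Next, $J_e(x)$ is a power series in $x\cdot e$ with positive coefficients. By Wick's formula, $\int(x\cdot e)^i(y\cdot e)^ld\sigma(e)$ is a polynomial in $|x|^2$, $|y|^2$ and $x\cdot y$ with nonnegative coefficients. So $\cK$ is a power series in these three quantities with nonnegative coefficients, and $a_j\geq0$. Taking $x\cdot y=1/\beta$ in the first bound gives $a_j\leq C\beta^j$. Finally, for $|x|=1$, \eqref{eq.gauss} gives
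$$
\sum_j2^ja_j\leq\cK(\sqrt2x,\sqrt2x)\leq Ce^{3\beta}=Ck^{120}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem.average}
If $u\in H^1(\Sn)$ and $\|u\|_q=1$, then
$$
\cF(u)\geq\eps\left(8L\cD(u)-\log\iint\cK\,d\mu\,d\mu\right).
$$
\end{lemma}

\begin{proof}
Put $H(e)=\int J_e\,d\mu$, so that $\int H=1$ and $\int H^2=\iint\cK\,d\mu\,d\mu$. Integration by parts, \eqref{eq.bubble} and \eqref{eq.sob} give
$$
\int J_eu^2+c_n\int U_e^2|\nabla u|^2=\cE(U_eu)+\|U_eu\|_2^2\geq H(e)^\theta.
$$
Average over $e$, and apply Jensen's inequality for the probability measure $H\,d\sigma$:
$$
\|u\|_2^2+\psi(r)\cE(u)\geq\int H^{-\eps}H\geq\left(\int H^2\right)^{-\eps}\geq1-\eps\log\int H^2.
$$
By \eqref{eq.psi}, $\psi(r)\leq1-10\eps L$. Since $1-\|u\|_2^2=\cD(u)\leq\cE(u)$, we obtain
$$
\cE(u)-\cD(u)\geq10\eps L\cD(u)-\eps\log\int H^2.
$$
It remains to subtract $\kappa\cD(u)\leq2\eps L\cD(u)$.
\end{proof}

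\subsection{Functions without heavy caps}

\begin{lemma}\label{lem.diffuse}
If $a$ is sufficiently small, every invariant $\rho_1$-diffuse function $u\in H^1(\Sn)$ satisfies
$$
\cF(u)\geq7\eps L\cD(u).
$$
\end{lemma}

\begin{proof}
Normalize $\|u\|_q=1$ and let $M_j=\int x^{\otimes j}d(\mu-\sigma)$. Clearly $M_0=0$. The vector $M_1$ is fixed by $\Gamma$, so it vanishes as well. Since $\int\cK(x,y)d\sigma(y)=1$,
\begin{equation}\label{eq.moments}
\iint\cK\,d\mu\,d\mu-1=\iint\cK\,d(\mu-\sigma)\,d(\mu-\sigma)=\sum_{j\geq2}a_j|M_j|^2.
\end{equation}

By Lemma \ref{lem.transport} there are random vectors $X$, $Y$ with laws $\mu$, $\sigma$ such that $W=X-Y$ satisfies $\bE|W|^2\leq C\cD(u)$. By telescoping, $M_j$ is a sum of $j$ tensors. Up to the order of the factors, they have the form
$$
\bE[T\otimes W],\qquad T=X^{\otimes i}\otimes Y^{\otimes(j-1-i)}.
$$
Let primes denote an independent copy. Then
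$$
\big|\bE[T\otimes W]\big|^2=\bE[(T\cdot T')(W\cdot W')]\leq\bE\big[|T\cdot T'|\,|W|^2\big],
$$
and
$$
|T\cdot T'|\leq\rho_1^{j-1}+\mathbf 1_{\{|X\cdot X'|>\rho_1\}}+\mathbf 1_{\{|Y\cdot Y'|>\rho_1\}}.
$$
Given $(X,Y)$, each of the two events has probability at most $2\tau$. For the first this is the hypothesis, and for the second it follows from $e^{-n\rho_1^2/2}\leq\tau$, which holds for large $n$. Therefore
$$
|M_j|^2\leq Cj^2(\rho_1^{j-1}+4\tau)\cD(u).
$$

Since $\beta\rho_1=40a\leq\frac12$, Lemma \ref{lem.kernel} bounds the right side of \eqref{eq.moments} by
$$
C(\beta^2\rho_1+\tau k^{120})\cD(u)\leq CaL\cD(u).
$$
We fix $a$ so that this is at most $L\cD(u)$, and apply Lemma \ref{lem.average}.
\end{proof}

\subsection{Splitting off the heavy caps}
We call $g$ a \emph{cap function} if
$$
g(x)=\max_{v\in\cV}x\cdot v
$$
for a nonempty set $\cV\subset\Sn$ with at most $k^2/\tau$ elements. Such a function is $1$-Lipschitz, and $\log|\cV|\leq CL$.

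\begin{lemma}\label{lem.split}
Let $0<\rho\leq1$, and let $u\in H^1(\Sn)$ be invariant and not $\rho$-diffuse, with $\|u\|_q=1$. Then there are a cap function $g$ and invariant functions $u_1,u_2\in H^1(\Sn)$ such that $u_1^2+u_2^2=u^2$, $u_2=0$ on $\{g<\rho/4\}$, and
\begin{equation}\label{eq.split}
\cF(u)\geq\cF(u_2)+R-\frac C{\rho^2n^2}\int_{\{g\geq\rho/4\}}u^2,
\end{equation}
where one of the following holds:
\begin{itemize}
\item[(a)] $u_1$ is $\rho$-diffuse and $R=\cF(u_1)+\eps\tau/k^2$;
\item[(b)] $R=\kappa\|u_1\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from $\cV=\emptyset$ and $g=-\infty$. As long as some unit vector $v$ satisfies
$$
\mu\{x\cdot v>\rho,\ g\leq\rho\}>\frac\tau k,
$$
add the orbit $\Gamma v$ to $\cV$ and update $g$. Each step increases $\mu\{g>\rho\}$ by more than $\tau/k$, so there are at most $k/\tau$ steps. By hypothesis there is at least one. We arrive at an invariant cap function $g$ with
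\begin{equation}\label{eq.greedy}
\mu\{g>\rho\}>\frac\tau k,\qquad \mu\{x\cdot v>\rho,\ g\leq\rho\}\leq\frac\tau k\quad\text{for all }v\in\Sn.
\end{equation}

We take $u_1=F_1u$ and $u_2=F_2u$, where $F_1,F_2\geq0$ are $C/\rho$-Lipschitz functions of $g$ with $F_1^2+F_2^2=1$, and $F_1=1$ on $\{g\leq\rho/4\}$. Put $p=\int F_1^2d\mu$. By \eqref{eq.holder}, $\|u_2\|_q^2\geq1-p$. So \eqref{eq.ims} gives \eqref{eq.split} with $R$ replaced by
$$
R_0=\cF(u_1)+k^\eps\big(\|u_1\|_q^2-p\big).
$$
It remains to choose $F_1$ so that $R_0\geq R$.

Suppose that $\mu\{g\leq\rho/2\}>1/k$. Choose $F_1=1$ on $\{g\leq\rho/2\}$ and $F_1=0$ on $\{g\geq\rho\}$. Then $p$ and $\|u_1\|_q^q$ both exceed $1/k$, so $u_1$ is $\rho$-diffuse by \eqref{eq.greedy}. By \eqref{eq.holder} and \eqref{eq.greedy},
$$
\|u_1\|_q^2\geq(1-\tau/k)^{-\eps}p\geq p+\eps\tau/k^2.
$$
This is case (a).

Suppose that $\mu\{g\leq\rho/2\}\leq1/k$. Choose $F_1=0$ on $\{g\geq\rho/2\}$. By \eqref{eq.sob} and \eqref{eq.holder}, $\cE(u_1)+\|u_1\|_2^2\geq k^\eps p$. Hence
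$$
R_0=\cE(u_1)+k^\eps\|u_1\|_2^2-k^\eps p\geq\kappa\|u_1\|_2^2.
$$
This is case (b).
\end{proof}

\section{Groups of Small Order}

\begin{theorem}\label{thm.2}
There is an absolute constant $c_0>0$ with the following property. Let $n\geq3$, and let $\Gamma\subset O(n+1)$ act freely on $\Sn$, with $2\leq|\Gamma|\leq c_0\sqrt{n\log n}$. Then \eqref{eq.main} holds, with equality only for constant functions. In particular,
$$
B_0(\Sn/\Gamma)=\left(\frac{|\Gamma|}{|\Sn|}\right)^{2/n}.
$$
\end{theorem}

\begin{proof}
Let $u$ be invariant with $\|u\|_q=1$. If $u$ is $\rho_1$-diffuse, Lemma \ref{lem.diffuse} gives $\cF(u)\geq0$. Equality forces $\cD(u)=0$, hence $\cE(u)=0$, and then $u$ is constant.

Suppose that $u$ is not $\rho_1$-diffuse. We show that $\cF(u)>0$. Apply Lemma \ref{lem.split} with $\rho=\rho_1$, and put $S=\{g\geq\rho_1/4\}$. Lemma \ref{lem.caps} below gives $\cF(u_2)\geq\frac{\eps L}{40}\|u_2\|_2^2$. Therefore
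\begin{equation}\label{eq.final}
\cF(u)\geq\left(\frac{\eps L}{40}-\frac{CL^2}{n^2}\right)\|u_2\|_2^2+R-\frac{CL^2}{n^2}\int_Su_1^2.
\end{equation}
The coefficient in parentheses is positive, since $L\leq\log n$ and $n$ is large. In case (b) we have $R\geq\eps L\|u_1\|_2^2$, and so $\cF(u)>0$.

In case (a), Lemma \ref{lem.diffuse} gives
$$
R\geq7\eps L\cD(u_1)+\eps\tau/k^2.
$$
Let $\lambda=\rho_1^2/32$. Then $\sigma(S)\leq(k^2/\tau)e^{-n\lambda}$. By H\"older's inequality,
$$
\int(1+\lambda\mathbf 1_S)u_1^2\leq\left(1+e^{n\lambda/2}\sigma(S)\right)^{\eps}\|u_1\|_q^2.
$$
As $\|u_1\|_q\leq1$, this implies
$$
\lambda\int_Su_1^2\leq\cD(u_1)+\frac{k^2}\tau e^{-n\lambda/2}.
$$
Inserting both estimates in \eqref{eq.final}, we find
$$
\cF(u)\geq\left(7\eps L-\frac{CL^4}{n^2}\right)\cD(u_1)+\frac{\eps\tau}{k^2}-\frac{CL^4k^2}{n^2\tau}e^{-n\lambda/2}.
$$
The coefficient of $\cD(u_1)$ is positive. The ratio $k^2/\tau$ is bounded by a fixed power of $n$, while $n\lambda\geq a^2n/(32\log^2n)$. So the last term is smaller than $\eps\tau/k^2$, and again $\cF(u)>0$.
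\end{proof}

It remains to prove Lemma \ref{lem.caps}. We first construct the partition of unity.

\begin{lemma}\label{lem.unfold}
Let $g$ be a cap function and $0<\rho\leq1$. Let $u\in H^1(\Sn)$ be invariant and vanish on $\{g<\rho\}$. Then
\begin{equation}\label{eq.full}
\cF(u)\geq\left(\kappa-\frac{Ck^2}{\rho^2n^2}\right)\|u\|_2^2.
\end{equation}
If $\|u\|_q=1$, then also
\begin{equation}\label{eq.partial}
\cE(u)+\|u\|_2^2\geq\left(\frac{k}{1+32\rho^{-2}Lk^{3/4}}\right)^\eps-\frac{Ck^{3/2}}{\rho^2n^2}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|u\|_q=1$. We first localize to single caps. Put $l=\lceil\log|\cV|\rceil+2$, and on $\{g>\rho/2\}$ define
$$
y_v=(x\cdot v-\rho/2)_+,\qquad \omega_v=\frac{y_v^l}{\big(\sum_{v'\in\cV}y_{v'}^{2l}\big)^{1/2}}.
$$
Then $\sum\omega_v^2=1$. On $\{g\geq\rho\}$, H\"older's inequality gives
\begin{equation}\label{eq.omega}
\sum_v|\nabla\omega_v|^2\leq l^2\,\frac{\sum y_v^{2l-2}}{\sum y_v^{2l}}\leq\frac{l^2|\cV|^{1/l}}{\max y_v^2}\leq\frac{CL^2}{\rho^2}.
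\end{equation}

Next we cut each cap. Fix $v\in\cV$, and let $\eta$ be either $0$ or $k^{-1/4}$. For $\gamma\neq1$ put
$$
v_\gamma=\mathbf 1_{[0,\eta)}(|1-\gamma|)\,v,\qquad w_\gamma=(1-\gamma)^{-1}(v-v_\gamma).
$$
Call $\gamma$ \emph{good} if $|v_\gamma|\leq\rho/4$. By Lemma \ref{lem.spectral} and Chebyshev's inequality, at most $b=32\rho^{-2}\eta kL$ elements $\gamma\neq1$ are not good. Moreover,
\begin{equation}\label{eq.cost}
\sum_{\gamma\neq1}|w_\gamma|^2\leq Q:=
\begin{cases}
k^2,&\eta=0,\\
k^{3/2},&\eta=k^{-1/4}.
\end{cases}
\end{equation}
The first case follows from Lemma \ref{lem.spectral}, and the second from $|w_\gamma|\leq1/\eta$.

For $i\in\mathbb Z$ let $\chi_i(s)=\cos\big(4\pi(s-i\rho/8)/\rho\big)$ when $|s-i\rho/8|<\rho/8$, and $\chi_i(s)=0$ otherwise. Then $\sum\chi_i^2=1$, and $\sum(\chi_i')^2=16\pi^2/\rho^2$ almost everywhere. Consider the functions
$$
F(x)=\omega_v(x)\prod_{\gamma\ \mathrm{good}}\chi_{i_\gamma}(x\cdot w_\gamma),
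$$
indexed by $v\in\cV$ and the integers $i_\gamma$. Only finitely many are nonzero, and their squares sum to one on $\{g>\rho/2\}$. The sum of the squared gradients is additive under products of such partitions. So \eqref{eq.omega} and \eqref{eq.cost} give, on $\{g\geq\rho\}$,
$$
\sum_F|\nabla F|^2\leq\frac{C(L^2+Q)}{\rho^2}\leq\frac{CQ}{\rho^2}.
$$

Fix one such $F$ and let $E=\{F\neq0\}$. If $x\in E$ and $\gamma$ is good, then
$$
x\cdot w_\gamma-(\gamma^{-1}x)\cdot w_\gamma=x\cdot(1-\gamma)w_\gamma=x\cdot v-x\cdot v_\gamma>\frac\rho4.
$$
Each $\chi_i$ vanishes outside an interval of length $\rho/4$, so $\gamma^{-1}x\notin E$. Thus $E\cap\gamma E=\emptyset$ for every good $\gamma$, and no point lies in more than $1+b$ of the $k$ translates of $E$. Since $\mu$ is invariant, $\mu(E)\leq(1+b)/k$.

Apply \eqref{eq.sob} and \eqref{eq.holder} to each $Fu$, and sum using \eqref{eq.ims}:
$$
\cE(u)+\left(1+\frac{CQ}{\rho^2n^2}\right)\|u\|_2^2\geq\left(\frac k{1+b}\right)^\eps.
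$$
For $\eta=0$ we have $b=0$, and this is \eqref{eq.full}. For $\eta=k^{-1/4}$ it gives \eqref{eq.partial}.
\end{proof}

\begin{lemma}\label{lem.caps}
Let $g$ be a cap function, and let $u\in H^1(\Sn)$ be invariant and vanish on $\{g<\rho_1/4\}$. Then
$$
\cF(u)\geq\frac{\eps L}{40}\|u\|_2^2.
$$
\end{lemma}

\begin{proof}
If $k\leq n^{1/3}$, this follows from \eqref{eq.full}, because $k^2/(\rho_1^2n^2)\leq CL^2n^{-4/3}$ is much smaller than $\eps L$. So assume $k>n^{1/3}$. Then $k$ is large, and \eqref{eq.range} gives
\begin{equation}\label{eq.k2}
k^2\leq3c_0^2nL.
\end{equation}
Normalize $\|u\|_q=1$.

We first claim that if $u$ is also $\rho_0$-diffuse, then
\begin{equation}\label{eq.middle}
\cF(u)\geq\frac{\eps L}{20}\|u\|_q^2.
\end{equation}
Indeed, Lemma \ref{lem.kernel} gives
$$
\iint\cK\,d\mu\,d\mu\leq C(e^{\beta\rho_0}+\tau e^\beta)\leq Ck^{1/25}\leq k^{1/20}.
$$
So Lemma \ref{lem.average} proves \eqref{eq.middle} when $\cD(u)\geq\frac1{20}$.

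When $\cD(u)<\frac1{20}$, we use \eqref{eq.partial} with $\rho=\rho_1/4$. Since $k$ is large, the first term on its right side is at least $k^{\eps/5}\geq1+\eps L/5$. The second is at most $CL^2(n\log n)^{3/4}/n^2\leq\eps L/20$. Hence
$$
\cF(u)=\cE(u)+\|u\|_2^2-1-\kappa\cD(u)\geq\eps L\left(\frac15-\frac1{20}-\frac1{10}\right)=\frac{\eps L}{20}.
$$
This proves the claim, and with it the lemma for $\rho_0$-diffuse $u$.

If $u$ is not $\rho_0$-diffuse, apply Lemma \ref{lem.split} with $\rho=\rho_0$. It produces $u_1$, $u_2$ and a second cap function $\tilde g$. Since $|u_1|\leq|u|$, the function $u_1$ still vanishes on $\{g<\rho_1/4\}$. So \eqref{eq.middle} applies to it in case (a), and in both cases
$$
R\geq\frac{\eps L}{20}\|u_1\|_2^2.
$$
The function $u_2$ vanishes on $\{\tilde g<\rho_0/4\}$, and $\rho_0$ is an absolute constant. By \eqref{eq.full} and \eqref{eq.k2},
$$
\cF(u_2)\geq(1-Cc_0^2)\,\eps L\|u_2\|_2^2\geq\frac{\eps L}2\|u_2\|_2^2
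$$
once $c_0$ is small. Now \eqref{eq.split} gives
$$
\cF(u)\geq\left(\frac{\eps L}{20}-\frac C{n^2}\right)\|u\|_2^2\geq\frac{\eps L}{40}\|u\|_2^2.\qedhere
$$
\end{proof}

\begin{remark}
For lens spaces, Theorems \ref{thm.1} and \ref{thm.2} leave only the range $c_0<k/\sqrt{n\log n}<C_0$ undecided. For groups without a cyclic subgroup of bounded index the gap between the two theorems is wider. It seems likely that the largest order of an element, rather than the order of the group, then determines the threshold.
\end{remark}

\end{document}
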